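\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}

\title{\large \textbf{FASTER ALGORITHMS FOR PLANAR MULTICUTS WITH SOURCES AND SINKS ON ONE OR SEVERAL FACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Th}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\bd}{\operatorname{bd}}

\begin{document}

\maketitle

\begin{abstract}
The \emph{minimum multicut problem} asks for a lightest set of edges whose deletion separates each of $k$ source-sink pairs in an edge-weighted graph with $n$ vertices. For planar graphs with all sources and sinks on the outer face, Bentz solved it in time $2^{O(k\log k)}n\log n$. He asked whether linear time is possible for fixed $k$, and what the complexity is of separating any number of clusters of terminals.

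We give an algorithm running in time $O(k^3(n+2^k))$, and show that the cluster problem is polynomial. We then drop the restriction to one face. If the sources and sinks lie on $h$ faces of a planar graph, a minimum multicut can be found in time $2^{O(k)}n^{O(\sqrt h)}$, and the cluster problem can be solved in time $n^{O(\sqrt h)}$, whatever the number of terminals. Both bounds extend to surfaces. The main step is to show that some optimal solution, superimposed on a minimum Steiner tree joining the $h$ faces in the dual graph, has treewidth $O(\sqrt h)$.
\end{abstract}

\section{Introduction}\label{sectIntro}

An instance of the \emph{minimum multicut problem} (\textsc{MinMC}) is an undirected graph $G$ with $n$ vertices and nonnegative integer edge weights $w$, together with $k$ source-sink pairs. One looks for a set of edges of least total weight whose deletion separates every pair. The sources and sinks are called \emph{terminals}, and their number is $t\le 2k$. The pairs are the edges of the \emph{demand graph} $H$, whose vertices are the terminals.

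Two special cases will matter. In the \emph{minimum multiterminal cut problem} (\textsc{MinMTC}), $H$ is complete. In the \emph{minimum multi-cluster cut problem} (\textsc{MinMCC}), $H$ is complete multipartite: the terminals are partitioned into \emph{clusters}, and terminals of different clusters must be separated. In planar graphs, \textsc{MinMTC} is \textbf{NP}-hard, and so is \textsc{MinMCC} with four clusters~\cite{DJPSY}. The general problem is \textbf{NP}-hard even in stars~\cite{GVY}.

For planar graphs, Klein and Marx~\cite{KM} solved \textsc{MinMTC} in time $2^{O(t)}n^{O(\sqrt t)}$, and Colin de Verdi\`ere~\cite{CdV} solved \textsc{MinMC} in time $t^{O(t)}n^{O(\sqrt t)}$. More is known when few faces cover the terminals. With one face, \textsc{MinMTC} is polynomial~\cite{CW}, and Bentz~\cite{Bentz} solved \textsc{MinMC} in time $2^{O(k\log k)}n\log n$. He left open whether $O(n)$ time can be reached for every fixed $k$, and whether \textsc{MinMCC} is polynomial in this setting. With $h$ faces, Pandey and van Leeuwen~\cite{PvL} solved \textsc{MinMTC} in time $2^{O(h^2\log h)}n^{O(\sqrt h)}$. Focke, H\"orsch, Li and Marx~\cite[Theorem~1.12]{FHLM} solved \textsc{MinMC} on a surface of Euler genus $g$ in time $f(t,g)\,n^{O(\sqrt{g^2+gh+h})}$, for a computable function $f$. These two results are incomparable, since the first needs a complete demand graph and the second needs few terminals.

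In this paper, we improve on all these planar bounds. Let $\mu$ be the number of maximal independent sets of $H$. We have $\mu\le 2^{\min(k,t)}$, and for \textsc{MinMCC} $\mu$ is the number of clusters. With one face, we solve \textsc{MinMC} in time $O(t^3(n+\mu))$, which answers both questions of Bentz (Theorem~\ref{thOne}). Our main result (Theorem~\ref{thMain}) is that, with $h$ faces, \textsc{MinMC} can be solved within each of the time bounds
\[
2^{O(t)}\,n^{O(\sqrt h)}\qquad\text{and}\qquad(\mu n)^{O(\sqrt h)}.
\]
The first bound improves on~\cite{CdV} even for $h=t$. The second gives $n^{O(\sqrt h)}$ for \textsc{MinMCC}, and so removes the leading factors of~\cite{KM} and~\cite{PvL} for a more general problem. Theorem~\ref{thSurf} extends both bounds to surfaces. Section~\ref{sectExt} also recalls the reductions that stand in the way of better exponents.

Several of our tools come from earlier work. The passage from multicuts to labelings is due to Chekuri and Madan~\cite{CM}. The one-face algorithm uses the dual graph of~\cite{CW} (see also~\cite{Pal}) and the interval recursion for Steiner trees of~\cite{EMV,Bern}. Klein and Marx~\cite{KM} already compared a multiterminal cut with a minimum Steiner tree of the dual, and Colin de Verdi\`ere~\cite{CdV} used exchange arguments after cutting the surface into a disk. Describing cuts by homology goes back to~\cite{CEN}, and bounding the treewidth of the union of two Steiner trees to~\cite{MPP}. What is new here is mainly a treewidth bound that depends neither on the number of terminals nor on the demands, and a dynamic program that exploits it without guessing the topology of the solution.

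We assume that the input graph is simple, connected and given with its embedding, and that the $h\le t$ faces covering the terminals are given too. Adding or comparing weights takes unit time. We shall use the fact that an $m$-vertex graph of Euler genus $g$ has treewidth $O(\sqrt{(g+1)m})$ (see~\cite{DMW}). By pruning leaves and suppressing vertices of degree~2, it follows that
\begin{equation}\label{eqTW}
\begin{minipage}{0.82\linewidth}
a connected graph of Euler genus $g$ with $m$ vertices and at most $m+r$ edges, where $r\ge1$, has treewidth $O(\sqrt{(g+1)r})$.
\end{minipage}
\end{equation}

\section{A reformulation using labelings}\label{sectLab}

In the problem \textsc{MinLab}, there are $q$ labels, and every terminal $v$ has a nonempty list $L(v)$ of labels. A \emph{labeling} $\lambda$ gives a label to every vertex, with $\lambda(v)\in L(v)$ for every terminal $v$. An edge is \emph{cut} if its ends have different labels. We minimize the \emph{cost} of $\lambda$, which is the weight of the set $S$ of cut edges. The components of $G-S$ are the \emph{regions} of $\lambda$.

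\begin{Lemma}[\cite{CM}]\label{lemLab}
Take as labels the maximal independent sets of $H$, and let $L(v)$ consist of those containing $v$. Then the cut edges of an optimal labeling form a minimum multicut.
\end{Lemma}
\begin{proof}
The two terminals of a pair have disjoint lists, so every labeling yields a multicut. Conversely, after deleting a multicut, the terminals of each component are independent in $H$. Label the component with a maximal independent set containing them. Only edges of the multicut are then cut.
\end{proof}

The $\mu$ labels can be listed in time $O(tk\mu)=O(t^3\mu)$~\cite{TIAS}. Note also that giving a region without terminals the label of an adjacent region replaces $S$ by a proper subset. Hence, if $S$ is inclusion-wise minimal, every region contains a terminal.

We next put the instance in a normal form. Assign each terminal to one of the given faces containing it, and forget the faces that receive none. For each terminal $v$, draw in its face a new vertex $v'$ and an edge $vv'$ heavier than all the original edges together. The vertex $v'$ replaces $v$ as a terminal. Add in the same way dummy terminals, which belong to no pair and accept all labels, until each of the faces has at least three new terminals. In each of these faces, join the new terminals by a cycle of edges of weight~0. The face inside this cycle is called a \emph{hole}. Finally, triangulate every other face by adding a vertex joined to all its corners by edges of weight~0. Parallel edges may appear, but loops do not.

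These steps change $n$ and $t$ by constant factors, and preserve $\mu$ and the optimum. An optimal labeling cuts no heavy edge, so it restricts to an optimal labeling of the original instance. From now on, $G$ is in normal form: the $h$ holes are bounded by disjoint cycles, whose vertices are exactly the terminals, and the other faces are triangles.

Let $D$ be the dual graph in which the holes are split into leaves. It has a vertex in each triangle, and a leaf at the middle of each edge of a hole. Each edge of $G$ corresponds to one edge of $D$, of the same weight, and we identify the two. The graph $D$ is planar and connected, and its degrees are 1 and~3.

\section{A linear-time algorithm for one face}\label{sectOne}

Assume that $h=1$. Let $v_0,v_1,\dots,v_t=v_0$ be the terminals in cyclic order. For $1\le i\le t$, let $p_i$ be the leaf of $D$ on the edge $v_{i-1}v_i$. We write $d$ for the distance in $D$.

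We define tables $T$, $P$ and $B_c$, where $c$ is a label. Informally, $T(i,j,x)$ is the cost of a dual tree through $x$ with extreme leaves $p_i$ and $p_j$, together with everything enclosed by it. The entry $B_c(a,b)$ is the cost of handling $v_a,\dots,v_b$ inside a surrounding region labeled $c$. Formally, $T(i,i,x)=d(p_i,x)$, and for $1\le i<j\le t$ and $x\in V(D)$,
\begin{align}
P(i,j)&=\min_c B_c(i,j-1),\notag\\
T(i,j,x)&=\min_{y\in V(D)}\Big(d(x,y)+\min_{i\le l<l'\le j}\big(T(i,l,y)+P(l,l')+T(l',j,y)\big)\Big).\label{eqT}
\end{align}
For $0\le a\le b\le t$, we set $B_c(a,b)=\infty$ if $c\notin L(v_b)$. Otherwise, $B_c(a,b)=0$ if $a=b$, and for $a<b$,
\begin{equation}\label{eqB}
B_c(a,b)=\min\Big\{B_c(a,b-1),\ \min_{a<i<b}\big(B_c(a,i-1)+\min_x T(i,b,x)\big)\Big\}.
\end{equation}
The tables can be filled by increasing difference between the two indices.

\begin{Lemma}\label{lemOne}
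The optimal cost is $\min_c B_c(0,t)$.
\end{Lemma}
\begin{proof}
Say that a set $F$ of edges \emph{serves} a terminal $v$ if the lists of the terminals in the component of $v$ in $G-F$ have a common label. This property is preserved when $F$ grows. We claim that each finite entry yields a set $F$, of weight at most that entry, such that:
\begin{itemize}
\item for $T(i,j,x)$, the set $F$ connects $p_i$, $p_j$ and $x$ in $D$, and serves $v_i,\dots,v_{j-1}$;
\item for $B_c(a,b)$, each of $v_a,\dots,v_b$ is served by $F$ or has $c$ in its list.
\end{itemize}
We take for $F$ the union of the sets and of the shortest path that occur in the recurrence. The only point to check is that $v_l,\dots,v_{l'-1}$ are served in~\eqref{eqT}. As $F$ connects $p_l$ to $p_{l'}$ through $y$, it separates these terminals from all the others. If one of them were not served, then no terminal of its component would be. All the terminals of this component would then accept the label $c$ attaining $P(l,l')$, a contradiction. By the same argument, the set obtained for $B_c(0,t)$ serves every terminal. It thus gives a labeling of cost at most $B_c(0,t)$.

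Conversely, let $\lambda$ be an optimal labeling in which every region contains a terminal. Its set $S$ of cut edges is a forest of $D$, since a cycle would enclose a region without terminals. No triangle has exactly one cut edge, so the leaves of this forest are among the $p_i$. Call $(a,b)$ \emph{closed} if each tree of $S$ has all or none of its leaves among $p_{a+1},\dots,p_b$, and let $\sigma(a,b)$ be the total weight of the trees of the first kind. We show by induction on $b-a$ that, if $(a,b)$ is closed, then $v_a$ and $v_b$ have the same label $c$, and $B_c(a,b)\le\sigma(a,b)$. The pair $(0,t)$ then gives the lemma.

The case $a=b$ is trivial. If $p_b$ is not in $S$, then $\lambda(v_{b-1})=\lambda(v_b)$, and we use the closed pair $(a,b-1)$. Otherwise, $p_b$ belongs to a tree $\tau$ whose leaves have indices $a<i_1<\dots<i_m=b$, with $m\ge2$. The trees are disjoint and drawn in a disk, so $(a,i_1-1)$ and all the pairs $(i_l,i_{l+1}-1)$ are closed. By induction, $P(i_l,i_{l+1})\le\sigma(i_l,i_{l+1}-1)$.

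Root $\tau$ at the neighbor of $p_b$. The leaves below any vertex are then consecutive among those of $\tau$. By~\eqref{eqT}, we can extend a subtree by the edge to its parent, and merge two consecutive subtrees at the price of one entry of $P$. Going up the tree, we obtain
\[
\min_x T(i_1,b,x)\le w(\tau)+\sum_{l<m}P(i_l,i_{l+1})\le\sigma(i_1-1,b).
\]
Finally, no edge of $\tau$ leaves its path from $p_{i_1}$ to $p_b$ on the side of $v_{i_1-1}$ and $v_b$. On that side, the ends of two successive edges crossed by the path are therefore equal or joined by an uncut edge. Hence $\lambda(v_{i_1-1})=\lambda(v_b)$, and~\eqref{eqB} completes the induction.
\end{proof}

The tables $B_c$ and $P$ take time $O(qt^3)$, once the values $\min_xT(i,b,x)$ are stored. If we also store $\min_{i\le l<l'}(T(i,l,y)+P(l,l'))$ for all $i,l',y$, the inner minima in~\eqref{eqT} take time $O(t^3n)$ in total. For fixed $i$ and $j$, the outer minimum is one shortest path computation in $D$, from an additional source joined to every $y$. Planar graphs with one additional vertex lie in a proper minor-closed class, and in such a class single-source shortest paths with nonnegative lengths take linear time~\cite{TM}. Tracing back the minima gives the labeling. With Lemma~\ref{lemLab}, we obtain:

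\begin{Th}\label{thOne}
In planar graphs with all terminals on one face, \textsc{MinLab} can be solved in time $O(t^3(n+q))$. Hence \textsc{MinMC} can be solved in time $O(t^3(n+\mu))$, which is $O(k^3(n+2^k))$, and \textsc{MinMCC} in time $O(t^3n)$.
\end{Th}

\section{A characterization using a dual Steiner tree}\label{sectStruct}

Assume now that $h\ge2$. Choose one leaf of $D$ on each hole, and call these leaves $p_1,\dots,p_h$. Let $K$ be a subtree of $D$ of minimum weight whose leaves are $p_1,\dots,p_h$.

We draw $K$ on top of $G$, with a new vertex wherever it meets an edge, and call the resulting graph $G^+$. Both halves of a subdivided edge keep the weight of that edge, and the edges along $K$ get weight~0. A labeling of $G$ extends to $G^+$ at the same cost, and restricting a labeling of $G^+$ to $G$ does not increase its cost. We may therefore work in $G^+$, of which $K$ is now a subgraph. For a vertex $x$ of $K$, let $\omega(x)$ be the weight of the edge that $x$ subdivides, or 0 if there is none. Thus $\omega(K)$ is the weight of the original tree.

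The \emph{nodes} of $K$ are its vertices of degree 1 or~3, and they divide it into paths called \emph{branches}. Let $R$ be the union of $K$ and of the boundaries of the holes. It is connected, has maximum degree~3 and weight~0, and contains all the terminals.

Removing the holes and cutting along $K$ turns the sphere into a disk $\Delta$, and $G^+$ into a connected graph $\hat G$ drawn in $\Delta$. The boundary $\partial\Delta$ is a cycle of $\hat G$, and the other edges of $\hat G$ are called \emph{inner}. The copies of the nodes are the \emph{corners}, and they divide $\partial\Delta$ into $N=5h-6$ paths called \emph{sides}. Each hole gives one side. Each branch gives two \emph{branch sides} $s$ and $\bar s$. A vertex $x$ of $K$ that is not a node has two copies, which we call \emph{twins}. Each of them is incident to at most one inner edge, of weight $\omega(x)$. We use $\omega$ for the copies as well.

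Fix an optimal labeling $\lambda$ of $G^+$ that cuts as few edges of $K$ as possible and, subject to this, as few edges as possible. Every region of $\lambda$ contains a terminal. Lift $\lambda$ to $\hat G$. The components of $\hat G$ minus the cut edges are called \emph{cells}. Every cell meets $\partial\Delta$, as it would otherwise be a region without terminals.

For a set $W$ of vertices of $\hat G$, let $\delta(W)$ be the set of edges with exactly one end in $W$. The next lemma gives two inequalities, one from the optimality of $K$ and one from that of $\lambda$.

\begin{Lemma}\label{lemExch}
\begin{itemize}
\item[$(a)$] Suppose that $W$ and its complement induce connected subgraphs of $\hat G$, and that $\delta(W)$ has exactly two edges on $\partial\Delta$, both on branch sides. Let $I\subseteq W$ be a subpath of a branch side that contains no corner. If the twin of $I$ is disjoint from $W$, then $\omega(I)\le w(\delta(W))$.
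\item[$(b)$] Let $U$ be a union of cells that contains no corner and no terminal. Let $\out(U)$ be the sum of $\omega(x)$ over the vertices $x\in U\cap\partial\Delta$ whose twin is not in $U$. Let $c$ be a label, and $F$ a set of cut edges of $\hat G$, each with one end in $U$ and the other end labeled $c$. If $F$ has an edge on $\partial\Delta$, then $w(F)<\out(U)$.
\end{itemize}
\end{Lemma}
\begin{proof}
$(a)$ By planar duality, there is a simple curve $\gamma$ in $\Delta$ that joins the middles of the two boundary edges of $\delta(W)$, crosses each inner edge of $\delta(W)$ once, and meets nothing else in $\hat G$. Let $J$ be the open arc of $K$ obtained by extending the image of $I$ to the middles of the two adjacent edges. The curve $\gamma$ cuts $\Delta$ into two disks, each with one copy of $J$ on its boundary. Gluing them along $J$ gives a disk again. So the holes and $K'=(K\setminus J)\cup\gamma$ have a disk as their complement, and $K'$ is connected. The edges of $G$ met by $K'$ then form a connected subgraph of $D$ containing $p_1,\dots,p_h$. Its weight is at most $\omega(K)-\omega(I)+w(\delta(W))$, and at least $\omega(K)$.

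$(b)$ Give the label $c$ to every vertex of $G^+$ that has a copy in $U$. No terminal is affected, and the edges of $F$ are no longer cut. Consider an edge that was not cut and becomes cut. Exactly one of its ends has a copy $x\in U$. The edge has no copy incident to a vertex of $U$, since both ends of that copy would lie in the same cell, hence in $U$. So it is the inner edge at the twin of $x$, and this twin is not in $U$. The cost therefore changes by at most $\out(U)-w(F)$. Moreover, no edge of $K$ becomes cut, and at least one ceases to be. By the choice of $\lambda$, the cost must strictly increase.
\end{proof}

\begin{Lemma}\label{lemRun}
If a cell meets a branch side, then it meets it in a subpath.
\end{Lemma}
\begin{proof}
Otherwise, some cell $X$ contains two vertices of a branch side, and misses the nonempty subpath $I$ strictly between them. Let $U$ be the component of $\hat G-X$ containing $I$. It is a union of cells, its complement is connected, and every edge of $\delta(U)$ has an end in $X$. A path of $X$ between the two vertices separates $I$ from the rest of $\partial\Delta$, so $U\cap\partial\Delta=I$. Lemma~\ref{lemExch}$(a)$ gives $\omega(I)\le w(\delta(U))$. Lemma~\ref{lemExch}$(b)$, with $F=\delta(U)$, gives $w(\delta(U))<\omega(I)$.
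\end{proof}

These subpaths are called \emph{runs}. They are the maximal subpaths of branch sides with a constant label, so the twin of a run is a run. A cell is \emph{special} if it contains a corner or meets at least three sides. It is \emph{ordinary} if it is not special and contains no terminal. An ordinary cell has one or two runs, and we call it a \emph{link} if it has two. The links that meet the same two sides form a \emph{band}. Being disjoint and connected, the links of a band are linearly ordered between these two sides.

Let $X$ and $Z$ be distinct links of a band. Let $W(X,Z)$ be the component of $\hat G-X$ containing $Z$, and put
\[
\alpha(X,Z)=\delta(W(X,Z)),\qquad U(X,Z)=W(X,Z)\cap W(Z,X).
\]
The link $X$ separates the two arcs of $\partial\Delta-X$, and $W(X,Z)$ contains exactly one of them. So $W(X,Z)$ satisfies the assumptions on $W$ in Lemma~\ref{lemExch}$(a)$. The set $U(X,Z)$ is a union of cells. It meets $\partial\Delta$ in the two \emph{gaps}, which are the subpaths strictly between the runs of $X$ and $Z$ on the two sides. If no edge joins $X$ to $Z$, then the gaps are nonempty, and every edge of $\alpha(X,Z)$ joins $X$ to $U(X,Z)$.

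The \emph{span} of a band on one of its sides is the smallest subpath containing its runs on that side. A link with a run in a gap lies in $U(X,Z)$, and so belongs to the band of $X$ and $Z$. Therefore,
\begin{equation}\label{eqSpan}
\text{the spans of different bands are disjoint.}
\end{equation}

We orient a link, or a band, by naming one of its sides the \emph{entry} and the other the \emph{exit}. A \emph{corridor} is a sequence of oriented links in which the exit run of each link is the twin of the entry run of the next one. Its \emph{type} is the sequence of the oriented bands of its links. A corridor of given length is determined by any one of its oriented links and the position of that link. The links of a corridor have the same label. They are also distinct, since a repetition would close up a ring of links forming a region without terminals.

The next two lemmas show that corridors do not spiral, and that few of them run in parallel.

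\begin{Lemma}\label{lemSpiral}
Two consecutive links of a corridor belong to different bands.
\end{Lemma}
\begin{proof}
Suppose that $X$ is followed by a link $Z$ of the same band. The entry side of $Z$ is the twin of the exit side of $X$. Hence both links enter by some side $s$ and exit by $\bar s$. On the corresponding branch, let $r_0,r_1$ be the images of the entry and exit runs of $X$, and $r_1,r_2$ those of $Z$. The cycle $\partial\Delta$ traverses the branch once in each direction, so $X$ and $Z$ appear in the same order along the branch on $s$ and on $\bar s$. We can thus direct the branch so that $r_0<r_1<r_2$.

Since $X$ and $Z$ are distinct cells with the same label, no edge joins them. Let $I\subseteq s$ and $I'\subseteq\bar s$ be their gaps. On $\bar s$, the twin of $I$ comes before the run $r_1$ of $X$, while the run of $Z$ comes after it. So this twin misses $W(X,Z)$. Similarly, the twin of $I'$ comes after the run $r_1$ of $Z$ on $s$, and misses $W(Z,X)$. Let $F$ be the union of the disjoint sets $\alpha(X,Z)$ and $\alpha(Z,X)$. By Lemma~\ref{lemExch}$(a)$,
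\[
w(F)\ge\omega(I)+\omega(I')\ge\out(U(X,Z)),
\]
which contradicts Lemma~\ref{lemExch}$(b)$.
\end{proof}

\begin{Lemma}\label{lemPar}
At most two corridors of length~3 have the same type.
\end{Lemma}
\begin{proof}
Suppose that $(X_j)$, $(Y_j)$ and $(Z_j)$, for $j=1,2,3$, are three such corridors. Twin runs occupy the same place on their branch, so we can name the corridors in such a way that $Y_j$ lies between $X_j$ and $Z_j$ for every $j$. In particular, no edge joins $X_j$ to $Z_j$. Let $U_j=U(X_j,Z_j)$, and let $I_j$ and $I'_j$ be its gaps on the entry and exit sides. For $j\le2$, the gap $I_{j+1}$ is the twin of $I'_j$.

By Lemma~\ref{lemSpiral} and~\eqref{eqSpan}, the gaps of $U_j$ are disjoint from those of $U_{j+1}$. Hence the twin of $I'_j$ misses $I_j$ for $j=1,2$, and the twin of $I_3$ misses $I'_3$. So, for every $j$, the gaps $I_j$ and $I'_j$ have disjoint images in $K$. The twin of either of them thus lies in one of the two arcs of $\partial\Delta-U_j$. One of these arcs misses $W(X_j,Z_j)$, and the other misses $W(Z_j,X_j)$. By Lemma~\ref{lemExch}$(a)$, both $\omega(I_j)$ and $\omega(I'_j)$ are at most
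\[
m_j=\max\{w(\alpha(X_j,Z_j)),\ w(\alpha(Z_j,X_j))\}.
\]

For two of the three indices, say $a<b$, the maximum is attained by the same term. By symmetry, assume that it is the first one. Put $U=U_a\cup\dots\cup U_b$ and $F=\alpha(X_a,Z_a)\cup\alpha(X_b,Z_b)$. The two sets forming $F$ are disjoint, because $X_a$ and $X_b$ are distinct cells with the same label. Every vertex of $U\cap\partial\Delta$ outside $I_a\cup I'_b$ has its twin in $U$. Therefore
\[
w(F)=m_a+m_b\ge\omega(I_a)+\omega(I'_b)\ge\out(U),
\]
which contradicts Lemma~\ref{lemExch}$(b)$.
\end{proof}

\begin{Lemma}\label{lemCount}
There are $O(N)$ corridors of length~3. There are $O(N)$ special cells, and they have $O(N)$ runs in total.
\end{Lemma}
\begin{proof}
Let $n_i$ be the number of types of corridors of length $i$. The bands are the edges of a simple outerplanar graph whose vertices are the sides, so $n_1\le4N$. Recall that two families of $a$ and $b$ pairwise disjoint intervals have at most $a+b$ intersecting pairs.

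Fix a branch side $s$. By~\eqref{eqSpan}, the oriented bands with exit $s$ have disjoint spans on the branch, and so do those with entry $\bar s$. Each type of length~2 passing from $s$ to $\bar s$ gives an intersecting pair. Summing over $s$, we get $n_2\le2n_1$.

Now fix an oriented band $\beta$. For each type $(\beta',\beta)$, consider the links of $\beta$ whose entry run has its twin in the span of $\beta'$. These sets are disjoint intervals of the linear order on $\beta$. The types $(\beta,\beta'')$ give a second such family, and each type $(\beta',\beta,\beta'')$ gives an intersecting pair. Summing over $\beta$, we get $n_3\le2n_2$. By Lemma~\ref{lemPar}, there are at most $32N$ corridors of length~3.

The incidences between cells and sides form a simple planar bipartite graph. If $a$ cells meet at least three sides each, and have $m$ incidences in total, then $3a\le m\le2(a+N)$. Hence $a\le2N$ and $m\le6N$. Each of the other special cells contains one of the $N$ corners and has at most two runs.
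\end{proof}

Let $S$ be the set of edges of $G^+$ cut by $\lambda$, and let $\Omega$ be the plane graph obtained by superimposing $R$ and the dual of $S$. Its vertices are those of $R$, the middles of the edges of $E(R)\cup S$, and the faces of $G^+$, other than holes, that are incident to an edge of $S$. The middle of an edge of $R$ is joined to the two ends of that edge. The middle of an edge of $S$ is joined to the incident faces other than holes. We can now state the characterization.

\begin{Lemma}\label{lemMain}
The graph $\Omega$ has treewidth $O(\sqrt h)$, and $\lambda$ cuts $O(t)$ edges of $K$.
\end{Lemma}
\begin{proof}
Call two cells \emph{neighbors} if they contain copies of the same vertex. The neighbors of an ordinary cell are the cells containing the twins of its runs. Let $X_0$ be an ordinary cell. Since its region contains a terminal, there is a shortest sequence $X_0,\dots,X_m$ of successive neighbors such that $X_m$ is not ordinary. The cells $X_1,\dots,X_{m-1}$ are links. So either $m\le3$, or $(X_1,X_2,X_3)$ is a corridor.

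By Lemma~\ref{lemCount}, the cells that are not ordinary have $O(N+t)$ runs in total, since a non-special cell containing a terminal has at most one run. An ordinary cell has at most two neighbors. Hence $O(N+t)$ ordinary cells have $m\le3$, and $O(N)$ have $m\ge4$. There are thus $O(N+t)=O(t)$ runs, which bounds the number of cut edges of $K$.

The graph $\Omega$ is connected. Indeed, a component disjoint from $R$ would have minimum degree at least~2, and so would contain a cycle enclosing a cell disjoint from $\partial\Delta$. Triangulate $\Omega$ by adding in each face a vertex joined to all the corners of that face. A cell $X$, pushed slightly into the interior of $\Delta$, lies in a face of $\Omega$. Let $f_X$ be the vertex added in this face. It is adjacent to the images of the vertices of $X\cap\partial\Delta$, and to the middles of the edges leaving $X$. So every vertex of the triangulation is within distance~3 of some $f_X$. If $X$ and $Y$ are neighbors, then $f_X$ and $f_Y$ are within distance~2. If $X$ contains a terminal, then $f_X$ is within distance~2 of the vertex added in a hole.

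Let $C$ consist of the vertices added in the holes, and of the vertices $f_X$ such that $X$ is special or is the first link of a corridor of length~3. We have $|C|=O(N)$, and every vertex is within distance~11 of $C$.

We finish with a standard argument (compare~\cite{Epp}), which we state for Euler genus $g$; here $g=0$. Take a breadth-first forest rooted at $C$. From the dual of the triangulation, delete the edges that cross this forest. The remaining graph is connected and, by Euler's formula, it has $|C|+g-2$ more edges than vertices. By~\eqref{eqTW}, it has a tree decomposition of width $O(\sqrt{(g+1)(g+|C|)})$. In every bag, replace each triangle by the three paths of the forest from its vertices to $C$. A vertex $v$ is then introduced by exactly those triangles that contain $v$ or a descendant of $v$. These triangles form a connected set in the remaining dual graph, as one sees by walking around the subtree of $v$. We thus obtain a tree decomposition of the triangulation, with bags at most 36 times larger.
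\end{proof}

\section{Building the algorithms for several faces}\label{sectAlgo}

We do not know $\Omega$, so we cannot run a dynamic program along its tree decomposition. Instead, we combine all partial solutions that have a small interface. Two partial solutions may overlap or cross. To make this harmless, we express feasibility by a linear equation, so that partial solutions can simply be added.

A \emph{system} consists of the following data:
\begin{itemize}
\item a finite abelian group $\Gamma$ and a set $V$ of \emph{sites};
\item a connected graph $R$ of maximum degree at most~3, disjoint from $V$, with a list $L(v)\subseteq\Gamma$ for each vertex $v$, and a map $b_e:\Gamma^2\to\Gamma^V$ for each edge $e$;
\item a set $E$ of weighted \emph{free edges}, with a homomorphism $\partial_e:\Gamma\to\Gamma^V$ for each $e\in E$.
\end{itemize}
Its size is $m=|V|+|E(R)|+|E|$. A \emph{solution} is a choice of labels $\ell(v)\in L(v)$ on $R$ and of a map $\phi:E\to\Gamma$ such that
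\begin{equation}\label{eqSys}
\sum_{e=uv\in E(R)}b_e(\ell(u),\ell(v))+\sum_{e\in E}\partial_e(\phi(e))=0.
\end{equation}
Its cost is the weight of the support of $\phi$. Its \emph{terms} are the edges of $R$ and the edges of this support. The \emph{scope} of a term consists of the sites where its contribution to~\eqref{eqSys} is nonzero and, for an edge of $R$, of its two ends. The \emph{width} of the solution is the treewidth of the graph obtained by making each scope a clique.

\begin{Lemma}\label{lemDP}
Given $r\ge1$ and a system that has a solution of width at most $r$, one can find in time $(m|\Gamma|)^{O(r)}$ a solution that costs no more than any solution of width at most $r$.
\end{Lemma}
\begin{proof}
For $A\subseteq E(R)$, let $\bd A$ be the set of vertices incident both to $A$ and to $E(R)\setminus A$. A \emph{state} is a triple $(A,\ell_0,b)$, where $|\bd A|\le r+1$, $\ell_0$ labels $\bd A$, and $b\in\Gamma^V$ has at most $r+1$ nonzero entries. As $R$ is connected, a set $A$ other than $\emptyset$ and $E(R)$ is determined by $\bd A$ and by the edges of $A$ incident to $\bd A$. Since degrees are at most~3, there are $(m|\Gamma|)^{O(r)}$ states.

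A \emph{realization} of a state consists of labels for the ends of the edges of $A$, taken from their lists and extending $\ell_0$, and of a map $\phi:E\to\Gamma$. We require that the left-hand side of~\eqref{eqSys}, with its first sum restricted to $A$, be equal to $b$. Two states are \emph{compatible} if their sets $A$ are disjoint and their labels agree on common boundary vertices. A vertex incident to both sets lies in both boundaries. Hence realizations of compatible states can be added: we take the union of the sets and of the labels, and add the maps $\phi$ and the vectors $b$. The cost of the sum is at most the sum of the costs.

We keep the cheapest realization found for each state. We start with all the realizations made of a single term, with every possible choice of labels or value. We then perform $m$ rounds. In each round, we add the stored realizations of all compatible pairs, and consider the result whenever it realizes a state. We output the realization of $(E(R),\emptyset,0)$, which is a solution.

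Consider a solution of width at most $r$. Attach each of its terms to a bag containing its scope. This yields a rooted binary tree whose leaves are the terms, such that the terms below any node share at most $r+1$ scope elements with the other terms. By~\eqref{eqSys}, the sum of their contributions vanishes at every site that is not shared. So each node defines a state, and the states of two siblings are compatible and add up to that of their parent. By induction, after $i$ rounds, the state of each node of height at most $i$ has a stored realization that costs at most the weight of the free edges below this node. The root has height less than $m$.
\end{proof}

We apply this lemma first to compute $K$. The point is that a minimum Steiner tree changes little when one terminal is added.

\begin{Lemma}\label{lemSteiner}
The tree $K$ can be computed in time $n^{O(\sqrt h)}$.
\end{Lemma}
\begin{proof}
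In this proof, the $i$th edge $e$ of $D$ has weight $2^{|E(D)|}w(e)+2^{i-1}$. Distinct sets of edges then have distinct weights, and a set that is optimal for these weights is optimal for $w$. Let $K_j$ be the lightest connected subgraph of $D$ containing $p_1,\dots,p_j$. It is a tree whose leaves are $p_1,\dots,p_j$, and $K_2$ is a shortest path. Let $j\ge3$.

We first show that $K_{j-1}\cup K_j$ has treewidth $O(\sqrt j)$. Let $Q$ be obtained from this union by suppressing the vertices of degree~2. Each edge of $Q$ stands for a path, which is either contained in a given one of the two trees or edge-disjoint from it. Let $M$ be the minimum spanning tree of $Q$. Let $A$ be either of the two trees, viewed as a set of edges of $Q$, and let $V_A$ be its vertex set in $Q$. Every spanning tree of $Q[V_A]$ connects the leaves of $A$, so $A$ is the minimum spanning tree of $Q[V_A]$. The ends of an edge of $M$ are not connected by lighter edges of $Q$. Hence every edge of $M$ with both ends in $V_A$ belongs to $A$. A vertex of $Q$ outside $V_A$ has degree 1 or~3 in the other tree, so there are at most $2j$ such vertices, and $|M\setminus A|\le6j$. Since $|A|\le|M|$, we also have $|A\setminus M|\le6j$. Thus $Q$ has at most $12j$ edges outside $M$, and~\eqref{eqTW} applies.

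We now compute $K_j$ from $K_{j-1}$. Take $\Gamma=\Z_j$. The sites and the free edges are the vertices and the edges of $D$, with $\partial_{uv}(x)=x\chi_u-x\chi_v$, where $\chi_u$ is the indicator vector of $u$. The graph $R$ of the system is a disjoint copy of $K_{j-1}$, with all lists equal to $\{0\}$. For $i<j$, its edge at the copy of $p_i$ contributes $\chi_{p_i}$. One of these edges also contributes $\chi_{p_j}$, and the other edges contribute~0.

In any solution, summing~\eqref{eqSys} over a component of the support shows that this component contains none or all of $p_1,\dots,p_j$. Since each $p_i$ must be incident to the support, the support connects them. Conversely, sending one unit from $p_j$ to each other $p_i$ along $K_j$ gives a solution. To bound its width, take a tree decomposition of $K_{j-1}\cup K_j$, and add to each bag the site $p_j$ and the copies of its vertices in $R$. The width is $O(\sqrt j)$, so Lemma~\ref{lemDP} returns a solution whose support is $K_j$.
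\end{proof}

\begin{Lemma}\label{lemSolve}
Given $K$, an optimal labeling can be computed in time $(qn)^{O(\sqrt h)}$.
\end{Lemma}
\begin{proof}
Identify the labels with the elements of $\Gamma=\Z_q$. The sites are the faces of $G^+$ other than holes. Orient these faces and the edges of $G^+$ arbitrarily, and let $\partial_e(x)$ be $x$ times the signed incidence vector of $e$ with these faces. Let $R$ be the graph of Section~\ref{sectStruct}, where the vertices that are not terminals accept all labels. An edge $e$ of $R$ from $u$ to $v$ contributes $\partial_e(\ell(v)-\ell(u))$. The other edges of $G^+$ are free.

Given a solution, set $\phi(uv)=\ell(v)-\ell(u)$ on the edges of $R$, and lift $\phi$ to $\hat G$. By~\eqref{eqSys}, it sums to zero around every face inside the disk $\Delta$. So there is a map $\lambda'$ on the vertices of $\hat G$ with $\phi(uv)=\lambda'(v)-\lambda'(u)$ for every edge. As $\partial\Delta$ is connected, we can add a constant to $\lambda'$ so that it agrees with $\ell$ on $\partial\Delta$. Then $\lambda'$ defines a labeling of $G^+$. Since $R$ has weight~0, its cost is that of the solution.

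Conversely, the optimal labeling $\lambda$ of Section~\ref{sectStruct} and its differences form a solution of the same cost. The scope of each term is contained in the neighborhood in $\Omega$ of the middle of that edge, which has at most four vertices. In a tree decomposition of $\Omega$, replace each middle by its neighbors. By Lemma~\ref{lemMain}, this shows that the solution has width $O(\sqrt h)$, and Lemma~\ref{lemDP} applies.
\end{proof}

Lemmas~\ref{lemLab}, \ref{lemSteiner} and~\ref{lemSolve} already solve \textsc{MinMC} in time $(\mu n)^{O(\sqrt h)}$. When $\mu$ is large, it is better to enumerate first the partition of the terminals into regions, which we call the \emph{clustering} of the labeling. There are $t^{\Theta(t)}$ partitions, but far fewer need to be tried.

\begin{Lemma}\label{lemList}
Given $K$, one can list in time $2^{O(t)}n^{O(1)}$ a family of $2^{O(t)}$ partitions of the terminals that contains the clustering of $\lambda$.
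\end{Lemma}
\begin{proof}
Guess which edges of the holes are cut, and how many edges of each branch are cut. There are $O(h)$ branches and, by Lemma~\ref{lemMain}, $O(t)$ cut edges on them, so this leaves $2^{O(t)}$ possibilities. The cut edges split $R$ into pieces and $\partial\Delta$ into $O(t)$ arcs. The guess determines the cyclic sequence of these arcs, the arc containing each terminal, and which arcs come from the same piece. The cells induce a noncrossing partition of the arcs. Guess it as well, among the at most $4^a$ noncrossing partitions of $a$ arcs. Two terminals lie in the same region exactly when their arcs are related by the equivalence generated by ``same piece'' and ``same cell''.
\end{proof}

This leads to the following algorithm.

\medskip
\underline{\textbf{Algorithm} $A$}

\textbf{Input:} A planar \textsc{MinMC} instance in normal form, with $h\ge2$ holes.

\textbf{Output:} A minimum multicut.
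\begin{itemize}
\item Compute $K$ (Lemma~\ref{lemSteiner}) and the family of partitions of Lemma~\ref{lemList}.
\item For each of these partitions in which no class contains a source-sink pair:
\begin{itemize}
\item take the classes as labels, and let each terminal accept only its own class;
\item compute an optimal labeling (Lemma~\ref{lemSolve}) and restrict it to $G$.
\end{itemize}
\item Output the cut edges of the cheapest labeling found.
\end{itemize}

Every labeling found gives a multicut. Let $\lambda$ be the labeling of Section~\ref{sectStruct} for the instance of Lemma~\ref{lemLab}. Its clustering is tried, and for this clustering the optimal cost is at most that of $\lambda$. So Algorithm~$A$ is correct. It makes $2^{O(t)}$ calls to Lemma~\ref{lemSolve}, each with $q\le t\le n$. Since Theorem~\ref{thOne} covers the case $h=1$, we have proved:

\begin{Th}\label{thMain}
In planar graphs whose terminals lie on $h$ given faces, \textsc{MinMC} can be solved in time $2^{O(t)}n^{O(\sqrt h)}$, hence in time $2^{O(k)}n^{O(\sqrt h)}$, and also in time $(\mu n)^{O(\sqrt h)}$. In particular, \textsc{MinMCC} and \textsc{MinMTC} can be solved in time $n^{O(\sqrt h)}$.
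\end{Th}

\section{Extensions and open problems}\label{sectExt}

Most of our arguments take place in the disk $\Delta$, and so they carry over to other surfaces. This replaces the factor $f(t,g)$ of~\cite{FHLM} by one that is single-exponential in $t$, and removes $t$ from it altogether for \textsc{MinMCC}.

\begin{Th}\label{thSurf}
Let $G$ be cellularly embedded in a surface of Euler genus $g$, orientable or not, with its terminals on $h$ given faces. Let $\rho=\sqrt{g^2+gh+h}$. Then \textsc{MinMC} can be solved in time $f(g)\,2^{O(t)}n^{O(\rho)}$ and in time $f(g)\,(\mu n)^{O(\rho)}$, for a computable function $f$.
\end{Th}
\begin{proof}
Let $g\ge1$ and $h\ge1$. The normal form and $D$ are defined as before, and have size $O(n+g)$. Four points need attention.

\emph{The choice of $K$.} The first homology group of the surface over $\Z_2$ is $\Z_2^g$, and the cycles of $D$ generate it. By linear algebra, we compute a map $\eta:E(D)\to\Z_2^g$ whose sum along any cycle is the class of that cycle. With the perturbed weights of Lemma~\ref{lemSteiner}, let $K_j$ be the lightest connected subgraph of $D$ that contains $p_1,\dots,p_j$ and whose cycles generate $\Z_2^g$. By minimality, its leaves are $p_1,\dots,p_j$. Also, no nonzero element of its cycle space has class~0, since we could delete one of its edges. So $K_j$ has cycle rank $g$ and a single face, which is a disk by Euler's formula. It has $O(g+j)$ nodes and branches. Cutting along $K=K_h$ thus gives a disk $\Delta$ with $N=O(g+h)$ sides. In the proof of Lemma~\ref{lemExch}$(a)$, the complement of $K'$ and the holes is a disk, so the cycles of $K'$ generate the homology. The same then holds for the subgraph of $D$ obtained from $K'$, and the lemma remains true.

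\emph{The computation of $K$.} In Lemma~\ref{lemSteiner}, replace spanning trees by the bases of the binary matroid in which an edge $e=uv$ of $Q$ is represented by $(\chi_u+\chi_v,\eta(e))$. Here $\eta$ is summed along the path that $e$ stands for. The bases of $Q[V_A]$ are its connected spanning subgraphs that have cycle rank $g$ and generate $\Z_2^g$, so $A$ is its lightest basis. An element of the lightest basis $M$ of $Q$ is not spanned by lighter elements, so it lies in $A$ if its ends are in $V_A$. As $|M|=|V(Q)|-1+g$, the same count shows that $Q$ has at most $|V(Q)|+O(g+j)$ edges. By~\eqref{eqTW}, the graphs $K_1$ and $K_{j-1}\cup K_j$ have treewidth $O(\rho)$.

The system must now also force the homology. Let $\tilde D$ have vertex set $V(D)\times\Z_2^g$, and an edge from $(u,a)$ to $(v,a+\eta(e))$ for each edge $e=uv$ of $D$ and each $a$. Take $\Gamma=\Z_j\times\Z_2^{\{1,\dots,g\}\times\Z_2^g}$, and use the first factor as before. The second component of $\phi$ encodes $g$ sets of edges of $\tilde D$. At a site $v$, the second component of $\sum_e\partial_e(\phi(e))$ records the parities of the degrees of the vertices $(v,a)$ in these sets. Let one edge of $R$ contribute a constant at the site $p_1$, so that the odd vertices of the $i$th set have to be $(p_1,0)$ and $(p_1,\epsilon_i)$, where $\epsilon_i$ is the $i$th unit vector. For $j=1$, let $R$ be a single edge carrying this constant.

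The support of any solution then connects $p_1,\dots,p_j$, and contains a closed walk through $p_1$ of class $\epsilon_i$ for each $i$. Conversely, $K_j$ supports a solution, obtained by lifting such walks to $\tilde D$. Adding $p_1$ to all the bags shows that its width is $O(\rho)$. So we obtain $K_1,\dots,K_h$ in time $((n+g)2^{g2^g})^{O(\rho)}$. This is $n^{O(\rho)}$ if $n\ge2^{g2^g}$. Otherwise $h\le n<2^{g2^g}$, and it is bounded by a function of $g$.

\emph{Twisted branches.} Lemma~\ref{lemSpiral} uses the fact that $\partial\Delta$ traverses the branch in opposite directions. On a non-orientable surface, it may traverse a branch twice in the same direction. For such a branch, consider the cells that contain no corner and meet both of its copies. For each of them, take the smallest subpath of the branch containing the images of its two runs. Two such cells appear in opposite orders on the two copies, so their subpaths intersect. Hence all these subpaths have a common vertex, and we declare it to be a node. No link now joins the two copies of a twisted branch, so the proof of Lemma~\ref{lemSpiral} applies. The new nodes serve only in the analysis, and we still have $N=O(g+h)$.

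\emph{The remaining lemmas.} Lemmas~\ref{lemRun}, \ref{lemPar} and~\ref{lemCount} are unchanged. The faces of $\Omega$ are still disks, since $\Omega$ contains $R$ and its part in $\Delta$ is connected. The proof of Lemma~\ref{lemMain} thus gives treewidth $O(\sqrt{(g+1)(g+h)})=O(\rho)$, and $O(t+g)$ cut edges on $K$. Lemma~\ref{lemSolve} then takes time $(q(n+g))^{O(\rho)}$, and Lemma~\ref{lemList} lists $2^{O(t+g)}$ partitions.
\end{proof}

Theorem~\ref{thMain} also determines which hereditary classes of demand graphs are tractable for a fixed number of faces.

\begin{Corollary}
Let $\mathcal H$ be a class of graphs closed under induced subgraphs, and consider planar \textsc{MinMC} with $H\in\mathcal H$. If some matching is not in $\mathcal H$, then this problem can be solved in time $n^{O(\sqrt h)}$, where the constant depends on $\mathcal H$. Otherwise, it is \textbf{NP}-hard even for $h=1$.
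\end{Corollary}
\begin{proof}
A graph with $t$ vertices and no induced matching of $\nu$ edges has $t^{O(\nu)}$ maximal independent sets~\cite{BY}, which gives the first claim. For the second, take an instance in a star~\cite{GVY}, and move each pair to two new leaves attached to its terminals by heavy edges. The graph is a tree and the demand graph is a matching.
\end{proof}

There are two further consequences. As observed in~\cite{Bentz}, the partial version of \textsc{MinMC}, where only a prescribed number of pairs must be separated, reduces to $2^k$ ordinary instances. It can therefore be solved in time $2^{O(k)}n^{O(\sqrt h)}$ in planar graphs. Moreover, Lemma~\ref{lemSteiner} only needs a planar graph of maximum degree~3 whose terminals are leaves, and any planar Steiner tree instance can be put in this form with edges of weight~0. So planar Steiner tree with $h$ terminals can be solved in time $n^{O(\sqrt h)}$, without the factor equal to the largest weight that appears in~\cite{MPP}.

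Improving either exponent in $2^{O(k)}n^{O(\sqrt h)}$ would have consequences for other problems. The reduction of~\cite{GVY} turns a vertex cover instance with $k$ edges into a star with $k$ pairs. So time $2^{o(k)}n^{O(1)}$ for $h=1$ would solve vertex cover in time subexponential in the number of edges. By the reduction of Marx~\cite{Marx}, time $f(t)\,n^{o(\sqrt h)}$ for planar \textsc{MinMTC} would find cliques of size $p$ in time $f'(p)\,n^{o(p)}$. Such reductions are usually read as lower bounds under the Exponential Time Hypothesis. A recent preprint~\cite{HM} refers to a refutation of that hypothesis, so we claim only the reductions. None of our results depends on it.

We leave three questions open. Can the term $2^k$ in Theorem~\ref{thOne} be reduced? Can the factor $f(g)$ in Theorem~\ref{thSurf}, which is very large because of the computation of $K$, be made single-exponential or removed? Finally, does Theorem~\ref{thMain} still hold when vertices are deleted instead of edges?

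\begin{thebibliography}{99}
\small

\bibitem{BY} E.~Balas and C.~S. Yu. On graphs with polynomially solvable maximum-weight clique problem. \emph{Networks} 19 (1989).

\bibitem{Bentz} C.~Bentz. An FPT algorithm for planar multicuts with sources and sinks on the outer face. \emph{Algorithmica} 81 (2019). arXiv:1708.05903.

\bibitem{Bern} M.~Bern. Faster exact algorithms for Steiner trees in planar networks. \emph{Networks} 20 (1990).

\bibitem{CEN} E.~W. Chambers, J.~Erickson and A.~Nayyeri. Minimum cuts and shortest homologous cycles. \emph{Proceedings SoCG} (2009).

\bibitem{CM} C.~Chekuri and V.~Madan. Approximating multicut and the demand graph. \emph{Proceedings SODA} (2017). arXiv:1607.07200.

\bibitem{CW} D.~Z. Chen and X.~Wu. Efficient algorithms for $k$-terminal cuts on planar graphs. \emph{Algorithmica} 38 (2004).

\bibitem{CdV} \'E.~Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. \emph{Algorithmica} 78 (2017). arXiv:1502.00911.

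\bibitem{DJPSY} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM Journal on Computing} 23 (1994).

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{Journal of Combinatorial Theory, Series B} 127 (2017).

\bibitem{Epp} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27 (2000).

\bibitem{EMV} R.~E. Erickson, C.~L. Monma and A.~F. Veinott. Send-and-split method for minimum-concave-cost network flows. \emph{Mathematics of Operations Research} 12 (1987).

\bibitem{FHLM} J.~Focke, F.~H\"orsch, S.~Li and D.~Marx. Multicut problems in embedded graphs: the dependency of complexity on the demand pattern. \emph{Proceedings SoCG} (2024). arXiv:2312.11086.

\bibitem{GVY} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18 (1997).

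\bibitem{HM} M.~Hajiaghayi and D.~Mittal. Weighted Steiner tree in subexponential time. arXiv:2612.02338 (2026).

\bibitem{KM} P.~N. Klein and D.~Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. \emph{Proceedings ICALP} (2012).

\bibitem{Marx} D.~Marx. A tight lower bound for planar multiway cut with fixed number of terminals. \emph{Proceedings ICALP} (2012).

\bibitem{MPP} D.~Marx, M.~Pilipczuk and M.~Pilipczuk. On subexponential parameterized algorithms for Steiner tree and directed subset TSP on planar graphs. \emph{Proceedings FOCS} (2018).

\bibitem{Pal} A.~Pal. Minimum multicuts and Steiner forests for Okamura-Seymour graphs. arXiv:1102.5478 (2011).

\bibitem{PvL} S.~Pandey and E.~J. van Leeuwen. Planar multiway cut with terminals on few faces. \emph{Proceedings SODA} (2022). arXiv:2506.23399.

\bibitem{TM} S.~Tazari and M.~M\"uller-Hannemann. Shortest paths in linear time on minor-closed graph classes, with an application to Steiner tree approximation. \emph{Discrete Applied Mathematics} 157 (2009).

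\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM Journal on Computing} 6 (1977).

\end{thebibliography}

\end{document}
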